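\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bE{{\mathbb E}}
\newcommand\bN{{\mathbb N}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cN{{\mathcal N}}
\newcommand\bfH{{\mathbf H}}
\newcommand\bfL{{\mathbf L}}
\newcommand\bfU{{\mathbf U}}
\newcommand\Leb{{\mathfrak m}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}

\begin{document}

\title[A criterion for the quenched CLT]{A necessary and sufficient condition for the quenched CLT for random toral automorphisms}
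\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider i.i.d.\ compositions of automorphisms of $\bT^d$ with an arbitrary law on $GL(d,\bZ)$. We prove that the quenched Central Limit Theorem (CLT) holds for all smooth observables if and only if the induced walk on the nonzero frequencies is transient. No hyperbolicity, irreducibility, spectral gap or moment condition is assumed. In the transient case it suffices that $\sum|\hat f(k)|^2\log^\beta(2+|k|)<\infty$ for some $\beta>2$, and this is false for $\beta=2$. The quenched CLT holds for all square integrable observables if and only if the action has a spectral gap.
\end{abstract}
\maketitle

\section{Introduction}

A limit theorem for randomly composed maps is called quenched if it holds for almost every frozen sequence of maps. Ayyer, Liverani and Stenlund \cite{ALS} proved a quenched CLT for smooth observables and i.i.d.\ products of two hyperbolic matrices of $SL(2,\bN)$. Their proof rests on a cone field which both matrices preserve. It is natural to ask for which laws on $GL(d,\bZ)$ the same conclusion holds.

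Several sufficient conditions are known. Conze, Le Borgne and Roger \cite{CLR} treated H\"older observables and finite proximal, totally irreducible sets of matrices. Conze and Le Borgne \cite{CL} treated observables in $L^p$, $p>2$, when the diagonal action has a spectral gap; an annealed CLT in $L^2$ had been obtained by Furman and Shalom \cite{FS}. Cohen and Conze \cite{CC} treated totally ergodic groups of commuting automorphisms, along transient walks and, with other normalizations, along centered recurrent walks of finite variance. There are also results for nonlinear maps. These assume uniform hyperbolicity \cite{DFGV}, or exponential mixing and an annealed CLT with a rate for the two-point motion \cite{DD}, or stretched exponential mixing of all orders \cite{Au}.

In this paper we answer the question for every law. The only obstruction is a recurrent frequency, and it can be detected on at most $d$ random walks on abelian groups. The result covers noncommutative groups without a spectral gap, in which no element is ergodic and the correlations are barely summable. We also find the exact logarithmic regularity required of the observable, and we reach the endpoint $p=2$ of \cite{CL} for toral automorphisms.

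The proof is by the method of moments, that is, by counting linear relations among frequencies. We show that each relation contains two terms which are close in a suitable sense, and that this is enough. On the subspace where the group is virtually nilpotent we use the theorem on unit equations, an idea which goes back to Schmidt and Ward \cite{SW} and was applied to the CLT in \cite{CC}. Outside this subspace we prove that the walk disperses faster than any power. For this we combine a theorem of Bekka and Guivarc'h \cite{BG} with a new estimate for solvable groups, which enters Nash's argument \cite{Na} by averaging over words as in \cite{CS}. The use of clusters in moment computations is classical; see \cite{BjG} for group actions.

Section \ref{sec:results} states the results. Section \ref{sec:dual} studies the walk on frequencies, and Section \ref{sec:variance} the variance. The quenched CLT is proved in Section \ref{sec:quenched}, and the negative results in Section \ref{sec:failure}.

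\begin{conv}
The letters $C$ and $\kappa$ stand for large and small positive constants whose values may change. They may depend on the law, on the observable and on parameters which have been fixed, such as $\ve$ or the order of a moment.
\end{conv}

\section{The model and the results}\label{sec:results}

Let $\mu$ be any probability measure on $GL(d,\bZ)$. Let $\omega=(A_1,A_2,\dots)$ have law $\bP=\mu^{\otimes\bN}$, and let $\tau$ be the shift. We write $\Leb$ for the Lebesgue measure on $\bT^d$ and $L^2_0$ for the real square integrable functions of zero mean. For $f\in L^2_0$ set
\[
S_Nf(\omega,x)=\sum_{n=0}^{N-1}f(A_n\cdots A_1x).
\]
We say that $f$ \emph{satisfies the quenched CLT} if there is $\Sigma^2\in[0,\infty)$ such that, for $\bP$-almost all $\omega$,
\[
N^{-\frac12}S_Nf(\omega,\cdot)\Rightarrow\cN(0,\Sigma^2)\quad\text{under }\Leb .
\]
The annealed CLT then follows by integration over $\omega$.

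Put $g_n=A_n^T$, $P_n=g_1\cdots g_n$ and $e_k(x)=e^{2\pi i\langle k,x\rangle}$, so that $e_k(A_n\cdots A_1x)=e_{P_nk}(x)$. Let $\Gamma$ be the group generated by the possible values of $g_1$. For $E\subset\Gamma$ and $k,l\in\bZ^d\setminus\{0\}$ define
\[
\cG(E)=\sum_{n\ge0}\bP(P_n\in E),\qquad G(k,l)=\sum_{n\ge0}\bP(P_nk=l).
\]
Thus $G$ is the Green function of the \emph{dual walk}, the Markov chain $k\mapsto g_1k$ on $\bZ^d\setminus\{0\}$. The \emph{energy} of $f\in L^2_0$ is
\[
\cE(f)=\sum_{k,l\ne0}|\hat f(k)|\,G(k,l)\,|\hat f(l)|\in[0,\infty].
\]
We let $\cH_\beta$ be the set of $f\in L^2_0$ with $\sum_k|\hat f(k)|^2\log^\beta(2+|k|)<\infty$. It contains the zero mean functions of every Sobolev space $H^s$, $s>0$, and so the H\"older ones.

Let $\Gamma_0$ be the intersection of $\Gamma$ with the identity component of its Zariski closure. It is a normal subgroup of finite index. A homomorphism $\chi:\Gamma_0\to\bC^*$ is an \emph{eigencharacter} if there is $w\in\bC^d\setminus\{0\}$ with $hw=\chi(h)w$ for all $h\in\Gamma_0$. There are at most $d$ eigencharacters.

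\begin{thmm}\label{thm:main}
For every probability measure $\mu$ on $GL(d,\bZ)$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item The dual walk is transient: $G(k,k)<\infty$ for all $k\neq0$.
\item $\cG(\ker\chi)<\infty$ for each eigencharacter $\chi$.
\item Every $f\in L^2_0\cap C^\infty$ satisfies the quenched CLT.
\item Every $f\in\cH_\beta$, $\beta>2$, satisfies the quenched CLT.
\end{enumerate}
If they hold, then every $f\in L^2_0$ of finite energy satisfies the quenched CLT, with variance
\begin{equation}\label{eq:GK}
\Sigma^2(f)=\Leb(f^2)+2\sum_{n\ge1}\bE\,\Leb\bigl(f\cdot f\circ(A_n\cdots A_1)\bigr).
\end{equation}
The energy is finite if $f\in\cH_\beta$, $\beta>2$, or if $\sum|\hat f(k)|<\infty$. For $f\in L^2_0\cap H^s$, $s>0$, we have $\Sigma^2(f)=0$ if and only if there is $g\in L^2$ with $f=g-g\circ A$ for all $A\in\operatorname{supp}\mu$.

If they fail, then for some $f=\cos2\pi\langle k,\cdot\rangle$, $k\ne0$, and almost all $\omega$, no subsequence of $N^{-\frac12}S_Nf(\omega,\cdot)$ is tight.
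\end{thmm}

The next theorem shows that the class of observables is sharp.

\begin{thmm}\label{thm:sharp}
\begin{enumerate}[\rm(i)]
\item Every $f\in L^2_0$ satisfies the quenched CLT if and only if there is no eigencharacter. This is equivalent to saying that $\Gamma$ acts as a virtually abelian group on no nonzero invariant subspace of $\bQ^d$.
\item There are a measure on $GL(3,\bZ)$ with transient dual walk and an $f\in\cH_2$ which does not satisfy the quenched CLT.
\end{enumerate}
\end{thmm}

By \cite[Theorem 1]{BG}, the condition in (i) says exactly that the action on $\bT^d$ has a spectral gap.

\begin{rem}\label{rem:abelian}
Let $0=T_0<T_1<\cdots$ be the times at which $P_n\in\Gamma_0$. Then $\chi(P_{T_j})$ is a random walk on a finitely generated abelian group, and (b) says that it is transient. The classical criteria \cite{Sp} therefore decide (b). For instance, the walk is transient if its steps generate a group of rank at least three.
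\end{rem}

\begin{rem}
If no nonempty product of matrices of $\operatorname{supp}\mu$ has the eigenvalue $1$, then $G(k,k)=1$. This covers the setting of \cite{ALS}, and Leonov's case of one ergodic automorphism \cite{Le}.

For an example outside the earlier results, fix a hyperbolic $A\in SL(2,\bZ)$ and consider the maps $(x,y)\mapsto(A^\xi x,\,y+\langle b,x\rangle)$ of $\bT^2\times\bT$. Give $(\xi,b)\in\bZ\times\bZ^2$ any law for which the group is not virtually abelian. The only eigencharacters come from the two eigenvalues of $A$. So (c) holds exactly when the walk on $\bZ$ with step $\xi$ is transient. None of these maps is ergodic, and there is no spectral gap.
\end{rem}

\begin{rem}
We obtain no rate of convergence, and we do not study the dependence of $\Sigma^2$ on $\mu$ or the regularity of $g$. When (a) fails, a CLT may hold with another normalization, as in \cite{CC}. We do not settle whether such a CLT holds for every ergodic action.
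\end{rem}

\section{Spectral properties of the dual walk}\label{sec:dual}

For functions on $\bZ^d\setminus\{0\}$ put $\pi(\gamma)\vf(k)=\vf(\gamma^{-1}k)$, $Q=\bE\,\pi(g_1)$ and $Q_t=e^{t(Q-1)}$. The Fourier coefficients of $f\circ A$ are $\pi(A^T)\hat f$. We have $Q^n\delta_k(l)=\bP(P_nk=l)$, and we regard $G$ as the operator $\sum_nQ^n=\int_0^\infty Q_t\,dt$. Let $B_R=\{k\in\bZ^d:0<|k|\le R\}$, where always $R\geq2$.

Besides standard facts on algebraic groups \cite{Bo} and algebraic units, we need two deep results.

\begin{thm}[{\cite[Theorem 1]{BG}}]\label{thm:BG}
If a subgroup of $GL(n,\bZ)$ has almost invariant vectors in $\ell^2(\bZ^n\setminus\{0\})$, then it acts as a virtually abelian group on some nonzero invariant subspace of $\bQ^n$.
\end{thm}

\begin{thm}[{see \cite[Theorem 1.1]{ESS}}]\label{thm:units}
Let $\Xi\subset\bC^*$ be a finitely generated group and $c_1,\dots,c_r\in\bC^*$. On the solutions $x\in\Xi^r$ of $\sum c_jx_j=0$ with no vanishing proper subsum, the ratios $x_j/x_{j'}$ take only finitely many values.
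\end{thm}

We begin with two $\Gamma$-invariant subspaces $V\subset W\subset\bQ^d$. Let $W$ be the sum of all invariant subspaces on which $\Gamma$ acts as a virtually solvable group. Then $\Gamma|_W$ is virtually solvable, and $\bQ^d/W$ has no nonzero invariant subspace with this property. The Zariski closure $\bfH$ of $\Gamma_0|_W$ is connected and solvable. Let $\bfU$ be the last term of its lower central series. It is unipotent, $[\bfH,\bfU]=\bfU$, and $\bfH/\bfU$ is nilpotent. A suitable term of the lower central series of $\Gamma_0|_W$ is Zariski dense in $\bfU$. Let $V\subset W$ be the space of vectors fixed by $\bfU$. By the Lie--Kolchin theorem, $V=0$ only if $W=0$.

A connected nilpotent group is the product of a torus and a unipotent group. Hence $V\otimes\bC=\bigoplus_\chi V_\chi$, where $h\in\Gamma_0$ acts on $V_\chi$ as $\chi(h)$ times a unipotent map. Each of these $\chi$ is an eigencharacter. Conversely, the span of all eigenvectors of $\Gamma_0$ is $\Gamma$-invariant and defined over $\bQ$, and $\Gamma_0$ acts commutatively on it. So it lies in $V\otimes\bC$, and every eigencharacter occurs. This also proves the equivalence of the two conditions in Theorem \ref{thm:sharp}(i).

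The eigencharacters are permuted by $\operatorname{Aut}(\bC)$ and by conjugation by $\Gamma$. Their values are therefore units of one finite Galois extension $K$ of $\bQ$. Choose a basis of $V\otimes K$, adapted to the $V_\chi$, in which $\Gamma_0$ is upper triangular with diagonal entries $\chi_i$. Scale it so that the coordinates $\lambda_i$ take algebraic integer values on $V\cap\bZ^d$. If $\lambda_j(v)=0$ for all $j>i$, then
\begin{equation}\label{eq:top}
\lambda_i(hv)=\chi_i(h)\lambda_i(v)\qquad(h\in\Gamma_0).
\end{equation}
The \emph{top index} of $v\ne0$ is the largest $i$ with $\lambda_i(v)\neq0$. Finally, let $V(\chi)\subset V$ be the nonzero rational subspace whose complexification is spanned by the eigenvectors of the Galois conjugates of $\chi$. It is fixed pointwise by $\ker\chi$.

\begin{lem}\label{lem:generic}
Suppose that all diagonal characters $\psi$ of a representation of $\bfH$ defined over $\bQ$ are nontrivial. Then there is $z\in\Gamma_0$ such that no $\psi(z)$ is a root of unity.
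\end{lem}
\begin{proof}
The roots of unity which are eigenvalues of rational matrices of a given size have order dividing some $n_0$. As $\bfH$ is connected, the finitely many equations $\psi^{n_0}=1$ define a proper closed subset of $\bfH$. It cannot contain $\Gamma_0|_W$.
\end{proof}

We first study the walk outside $V$. Write $\theta_n=\exp(-\kappa n/\log n)$.

\begin{lem}\label{lem:words}
There is a finite subset of $\Gamma$ and, for each $n\ge2$, a random word $\gamma$ of length at most $Cn$ in its elements, such that $\operatorname{Prob}(\gamma v=w)\le\theta_n$ for all $v\in W\setminus V$ and $w\in W$.
\end{lem}
\begin{proof}
We may assume that $\bfU$ is nontrivial. The nilpotent group $\bfH/\bfU$ acts by conjugation on the vector group $\bfL=\bfU/[\bfU,\bfU]$. The trivial character does not occur in $\bfL$. Otherwise $\bfL$ would have a nonzero quotient with trivial action, against $[\bfH,\bfU]=\bfU$. Take $z$ as in Lemma \ref{lem:generic}. Its eigenvalues on $\bfL$ are ratios of eigenvalues of $z$, hence algebraic units. By Kronecker's theorem, after replacing $z$ by a power, each of them has a conjugate of modulus at least $2$.

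Choose $u_1,\dots,u_p\in\Gamma_0$ whose restrictions to $W$ lie in $\bfU$ and give a basis of $\bfL$. With independent uniform $\epsilon_{ij}\in\{0,1\}$, put
\[
\gamma=\prod_{j=0}^{n-1}z^ju_1^{\epsilon_{1j}}\cdots u_p^{\epsilon_{pj}}z^{-j}.
\]
After cancellation this word has length at most $(p+2)n$.

Let $v\in W\setminus V$. The maps $u-1$, $u\in\bfU$, span a nilpotent algebra $I$ defined over $\bQ$. Since $Iv\ne0$, we have $I^2v\neq Iv$. Choose a rational linear form $\lambda$ vanishing on $I^2v$ but not on $Iv$. The identity $uu'-1=(u-1)+(u'-1)+(u-1)(u'-1)$ shows that $\ell(u)=\lambda(uv-v)$ is a homomorphism on $\bfU$. It is thus a nonzero rational linear form on $\bfL$. Put $t_{ij}=\ell(z^ju_iz^{-j})$. Then $\gamma v=w$ implies
\begin{equation}\label{eq:LO}
\sum_{i,j}\epsilon_{ij}t_{ij}=\lambda(w-v).
\end{equation}

The $n$ vectors $y_j=(t_{1j},\dots,t_{pj})$ have $2^n$ distinct subset sums. Indeed, a nontrivial relation $\sum\eta_jy_j=0$ with $\eta_j\in\{0,\pm1\}$ would force $\sum\eta_jX^j$ to vanish at an eigenvalue of $z$ on $\bfL$, and so at its conjugates. But such a polynomial has no root of modulus at least $2$.

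For each $i$ choose a maximal set $J_i$ such that $(t_{ij})_{j\in J_i}$ has distinct subset sums. By maximality, every $t_{ij}$ is a $\{0,\pm1\}$-combination of this family. So the $i$th coordinate of a subset sum of the $y_j$ takes at most $(2n+1)^{|J_i|}$ values. It follows that $|J_i|\ge n/(p\log_2(2n+1))$ for some $i$. Conditionally on all the other variables, at most one value of $(\epsilon_{ij})_{j\in J_i}$ satisfies \eqref{eq:LO}. The probability is therefore at most $2^{-|J_i|}\le\theta_n$.
\end{proof}

\begin{prop}\label{prop:outside}
For every $\mu$ the following hold.
\begin{enumerate}[\rm(i)]
\item $\sup\{\bP(P_mk=l):k\notin V,\ l\in\bZ^d\}=O(m^{-D})$ for every $D$.
\item $\|G\vf\|_2\le C(\log R)^{2+\ve}\|\vf\|_2$ for every $\ve>0$ and $\vf$ supported in $B_R\setminus V$.
\item If $V=0$, then $G$ is bounded on $\ell^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cD(\vf)=\Re\langle(1-Q)\vf,\vf\rangle=\frac12\bE\|\pi(g_1)\vf-\vf\|_2^2$. Then $\frac d{dt}\|Q_t\vf\|_2^2=-2\cD(Q_t\vf)$. Each $\gamma\in\Gamma$ is a word in the values of $g_1^{\pm1}$, so $\|\pi(\gamma)\vf-\vf\|_2\le C_\gamma\cD(\vf)^{1/2}$.

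We claim that $\|\vf\|_2^2\le C\cD(\vf)$ when $\vf$ vanishes on $W$. Otherwise there are almost invariant vectors in $\ell^2(\bZ^d\setminus W)$. Taking their $\ell^2$ norms on the cosets of $W\cap\bZ^d$, we get almost invariant vectors on the nonzero points of the lattice $\bZ^d/(W\cap\bZ^d)$. By Theorem \ref{thm:BG} this contradicts the definition of $W$. If $V=0$, the claim gives $\|Q_t\|\le e^{-\kappa t}$, which proves (iii).

Now let $\vf$ be supported in $W\setminus V$, and let $\bar\vf$ be the mean of $\pi(\gamma)\vf$ over the random word of Lemma \ref{lem:words}. Then $\|\vf-\bar\vf\|_2\le Cn\cD(\vf)^{1/2}$ and $\|\bar\vf\|_2\le\theta_n^{1/2}\|\vf\|_1$. Adding the two cases, for all $\vf\in\ell^1$ vanishing on $V$,
\[
\|\vf\|_2^2\le Cn^2\cD(\vf)+2\theta_n\|\vf\|_1^2 .
\]
Apply this to $Q_t\vf$, whose $\ell^1$ norm is at most $\|\vf\|_1$. Integrating the resulting differential inequality gives
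\begin{equation}\label{eq:nash}
\|Q_t\vf\|_2^2\le2\theta_n\|\vf\|_1^2+e^{-\kappa t/n^2}\|\vf\|_2^2\qquad(t\ge0,\ n\ge2).
\end{equation}

The coefficient of $Q^m$ in $Q_m$ is $e^{-m}m^m/m!\ge\kappa m^{-1/2}$. Hence $\bP(P_mk=l)\le C\sqrt m\,\|Q_m\delta_k\|_2$, and (i) follows from \eqref{eq:nash} with $n=\lceil m^{1/3}\rceil$.

For (ii), let $\|\vf\|_2=1$, so that $\|\vf\|_1^2\le|B_R|$. Choose $n_0\le C(\log R)^{1+\ve/2}$ such that $\theta_n^{1/2}|B_R|\le1$ for $n\ge n_0$. For such $n$ we have $\|Q_t\vf\|_2\le2\theta_n^{1/4}+e^{-\kappa t/n^2}$. Taking $n=\max(n_0,\lceil t^{1/3}\rceil)$, we obtain $\int_0^\infty\|Q_t\vf\|_2\,dt\le Cn_0^2$.
\end{proof}

We turn to the frequencies in $V$. Suppose that $E,D\subset\Gamma$, and that $\gamma^{-1}\gamma'\in D$ whenever $\gamma,\gamma'\in E$ lie in the same coset of $\Gamma_0$. The strong Markov property, at the first visit to $E$ in each coset, gives
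\begin{equation}\label{eq:stop}
\cG(E)\le[\Gamma:\Gamma_0]\,\cG(D).
\end{equation}
Let $D(L)$ be the set of $h\in\Gamma_0$ such that, for some eigencharacter $\chi$, we have $\bigl|\log|\sigma\chi(h)|\bigr|\le L$ for all $\sigma\in\operatorname{Gal}(K/\bQ)$. It is invariant under conjugation by $\Gamma$. Moreover
\begin{equation}\label{eq:height}
h\in\Gamma_0\ \text{ and }\ v,hv\in B_R\cap V\quad\Longrightarrow\quad h\in D(C\log R).
\end{equation}
Indeed, let $i$ be the top index of $v$. The nonzero algebraic integers $\lambda_i(v)$ and $\lambda_i(hv)$ have all their conjugates at most $CR$ in modulus, and hence at least $(CR)^{1-[K:\bQ]}$. Their ratio is $\chi_i(h)$.

\begin{prop}\label{prop:green}
Conditions {\rm(a)} and {\rm(b)} of Theorem \ref{thm:main} are equivalent. They imply that $G_*:=\sup_{k,l\neq0}G(k,l)<\infty$ and that, for every $\ve>0$,
\begin{equation}\label{eq:hardy}
\langle G\vf,\vf\rangle\le C(\log R)^{2+\ve}\|\vf\|_2^2\quad\text{for all $\vf\ge0$ supported in $B_R$.}
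\end{equation}
\end{prop}
\begin{proof}
If $0\neq k\in V(\chi)\cap\bZ^d$, then $\cG(\ker\chi)\le G(k,k)$. So (a) implies (b).

Assume (b). By \eqref{eq:top}, an element of $\Gamma_0$ fixing a nonzero $k\in V$ lies in some $\ker\chi$. So \eqref{eq:stop} bounds $G(k,l)$ uniformly for $k\in V$. Proposition \ref{prop:outside}(i) does so for $k\notin V$. Thus $G_*<\infty$, and (a) holds.

We next show that $\cG(D(L))\le CL^2$ for $L\ge1$. Fix $\chi$, and let $\rho$ be the rank of the group $\Xi$ generated by the steps of the walk $\chi(P_{T_j})$ of Remark \ref{rem:abelian}. By Dirichlet's unit theorem, $O(L^\rho)$ elements of $\Xi$ satisfy the bounds defining $D(L)$. The mean number of visits to each is at most $\cG(\ker\chi)$. This suffices if $\rho\le2$. If $\rho\ge3$, project the walk to $\Xi/\text{torsion}\cong\bZ^\rho$. Its characteristic function $\phi$ satisfies $1-\Re\phi(\vartheta)\ge\kappa|\vartheta|^2$ on $[-\pi,\pi]^\rho$ \cite[\S7]{Sp}. By Fourier inversion, the walk run in continuous time has transition probabilities at most $Ct^{-\rho/2}$. The mean number of visits is thus at most $\int_0^\infty\min(1,CL^\rho t^{-\rho/2})\,dt\le CL^2$.

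Let $k\in V$ be a nonzero frequency. By \eqref{eq:height} and invariance under conjugation, \eqref{eq:stop} applies with $D=D(C\log R)$ to both $\{\gamma:\gamma k\in B_R\}$ and $\{\gamma:\gamma^{-1}k\in B_R\}$. So the row and column sums of $G$ on $B_R\cap V$ are at most $C(\log R)^2$. Schur's test gives \eqref{eq:hardy} for $\vf$ supported in $V$. Since $V$ is invariant, Proposition \ref{prop:outside}(ii) completes the proof.
\end{proof}

\section{The variance}\label{sec:variance}

From now on, norms of functions on $\bT^d$ are taken with respect to $\Leb$, for fixed $\omega$.

\begin{lem}\label{lem:variance}
Let $f\in L^2_0$. If $\cE(f)<\infty$, then \eqref{eq:GK} converges absolutely and, almost surely,
\[
\lim_{N\to\infty}N^{-1}\|S_Nf\|_2^2=\Sigma^2(f)\le2\cE(f).
\]
If $\hat f\ge0$ and $\cE(f)=\infty$, the limit is almost surely infinite.
\end{lem}
\begin{proof}
With $\phi_j=\langle\pi(P_j)\hat f,\hat f\rangle$ we have
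\[
\|S_Nf\|_2^2=N\|f\|_2^2+2\sum_{n<N}\ \sum_{1\le j<N-n}\phi_j\circ\tau^n .
\]
Also $\sum_{j\ge0}\bE|\phi_j|\le\cE(f)$, with equality and $\phi_j\ge0$ if $\hat f\geq0$. Apply Birkhoff's theorem to $\sum_{1\le j\le J}\phi_j$ and, when the energy is finite, to $\sum_{j>J}|\phi_j|$. Then let $J\to\infty$.
\end{proof}

For $c\in\ell^2$ and $0<r<1$, put $a_r=\sum_nr^nQ^nc$. Since $c=a_r-rQa_r$,
\begin{equation}\label{eq:abel}
2\Re\langle a_r,c\rangle-\|c\|_2^2=\|a_r\|_2^2-r^2\|Qa_r\|_2^2\ge\bE\|\pi(g_1)a_r-Qa_r\|_2^2\geq0 .
\end{equation}

\begin{lem}\label{lem:energy}
Assume {\rm(a)}. If $\sum|\hat f(k)|<\infty$, or $f\in\cH_\beta$ with $\beta>2$, then $\cE(f)<\infty$.
\end{lem}
\begin{proof}
The first case follows from $G_*<\infty$. By \eqref{eq:abel}, the form $\langle Gc,c\rangle$ is nonnegative on finitely supported real sequences. So its square root satisfies the triangle inequality, which extends to all nonnegative sequences by monotone convergence. Let $c_0$ be the restriction of $|\hat f|$ to $B_4$, and $c_j$ its restriction to $2^{2^j}<|k|\le2^{2^{j+1}}$. By \eqref{eq:hardy}, $\cE(f)^{1/2}\le C\sum_j2^{j(2+\ve)/2}\|c_j\|_2$. This is finite for $2+\ve<\beta$, by the Cauchy--Schwarz inequality.
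\end{proof}

\begin{lem}\label{lem:coboundary}
Assume {\rm(a)} and let $f\in L^2_0\cap H^s$, $s>0$. Then $\Sigma^2(f)=0$ if and only if there is $g\in L^2$ with $f=g-g\circ A$ for all $A\in\operatorname{supp}\mu$.
\end{lem}
\begin{proof}
If $g$ exists, $S_Nf$ telescopes and $\Sigma^2(f)=0$. Conversely, let $\Sigma^2(f)=0$ and $c=\hat f$. As $r\to1$, the left side of \eqref{eq:abel} tends to zero. Also $a_r\to a:=Gc$ pointwise, because $|c|+\delta_l$ has finite energy for each $l$. Since $Qa_r=(a_r-c)/r$, we get
\begin{equation}\label{eq:cob}
c=a-\pi(A^T)a\qquad(A\in\operatorname{supp}\mu).
\end{equation}
We must find a solution of \eqref{eq:cob} in $\ell^2$. Outside $V$ the function $a$ is in $\ell^2$, by Proposition \ref{prop:outside}(ii) applied to dyadic blocks of $c$. So we restrict all functions to $V$ and assume $V\ne0$.

Put $b_\gamma=a-\pi(\gamma)a$. Since $b_{\gamma\gamma'}=b_\gamma+\pi(\gamma)b_{\gamma'}$, we have $\sum_k|b_\gamma(k)|^2|k|^{2s}<\infty$ for all $\gamma\in\Gamma$. Moreover $b_{P_N}$ consists of Fourier coefficients of $S_Nf$. Hence $\|b_{P_N}\|_2^2=o(N)$ almost surely.

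As $\cG(\Gamma_0)=\infty$, no eigencharacter is trivial. Take $z\in\Gamma_0$ such that no $\chi(z)$ is a root of unity (Lemma \ref{lem:generic}). By Kronecker's theorem and \eqref{eq:height},
\begin{equation}\label{eq:growth}
\max(|v|,|z^nv|)\ge\tfrac12e^{\kappa|n|}\qquad(0\ne v\in V\cap\bZ^d,\ n\in\bZ).
\end{equation}
For an orbit $o$ of $z$, put $m_o^2=\sum_{w\in o}|b_z(w)|^2|w|^{2s}$, so that $\sum_om_o^2<\infty$. Summing the increments of $a$ along $o$, we see that the limits $a_\pm(w)=\lim_{n\to\pm\infty}a(z^nw)$ exist. If $v$ has least norm in $o$, then
\begin{equation}\label{eq:tails}
|a(z^{\pm n}v)-a_\pm(v)|\le Cm_oe^{-\kappa n}\qquad(n\ge0).
\end{equation}
Likewise, \eqref{eq:growth} gives $a(z^nw_n)-a_\pm(w_n)\to0$ as $n\to\pm\infty$, whenever $|w_n|$ grows at most polynomially in $|n|$.

\emph{The functions $a_\pm$ are $\Gamma_0$-invariant.} We use induction along the upper central series $(Z_j)$ of the nilpotent group $\Gamma_0|_V$. Suppose that they are $Z_j$-invariant, and let $h\in Z_{j+1}$. Then $h_n=z^{-n}hz^n$ lies in $Z_jh$. Its norm on $V$ grows polynomially, since $z$ is a scalar times a unipotent map on each $V_\chi$. Thus, as $n\to\pm\infty$,
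\[
a_\pm(hw)=a_\pm(h_nw)=a(hz^nw)+o(1)=a(z^nw)+o(1)=a_\pm(w)+o(1).
\]
The third equality holds because $b_{h^{-1}}\in\ell^2$.

\emph{We have $a_+=a_-$.} Suppose that $a_+(w)\ne a_-(w)$. By invariance and \eqref{eq:tails}, $m_o$ is bounded below on the $z$-orbits contained in $\Gamma_0w$. So there are finitely many of them. Let $\chi=\chi_i$, where $i$ is the top index of $w$. By \eqref{eq:top}, $\chi(z)$ generates a subgroup of finite index in $\chi(\Gamma_0)$. Choose $\sigma$ so that $t(h)=\log|\sigma\chi(h)|$ does not vanish at $z$. Then $t(\Gamma_0)\cong\bZ$, and $\ker\chi$ has finite index in $\ker t$.

The function $h\mapsto a(hw)$ has two different limits as $t(h)\to+\infty$ and as $t(h)\to-\infty$. Counting the points of one $z$-orbit which $h$ moves from one end to the other, we find $\|b_h\|_2^2\ge\kappa|t(h)|-C$ for $h\in\Gamma_0$. As $T_j=O(j)$ almost surely, it follows that $t(P_{T_j})=o(j)$ almost surely. A random walk on $\bZ$ with this property is recurrent \cite{CO}. By \eqref{eq:stop} this gives $\cG(\ker\chi)=\infty$, contrary to (b).

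Now \eqref{eq:tails} shows that $a-a_+\in\ell^2$. For each $\gamma\in\Gamma$, the function $a_+-\pi(\gamma)a_+$ is then in $\ell^2$ and is $\Gamma_0$-invariant. It vanishes, because the orbits of $z$ are infinite. So $a-a_+$ is a solution of \eqref{eq:cob} in $\ell^2$.
\end{proof}

\section{Quenched CLT}\label{sec:quenched}

In this section we assume (a). We first treat a trigonometric polynomial $f\in L^2_0$, with frequencies in a finite set $F=-F\subset\bZ^d\setminus\{0\}$. Fix an even integer $q\ge4$ and put $\ve=1/(2q)$.

\begin{lem}\label{lem:E}
There is a set $E=E^{-1}\subset\Gamma$ with $\cG(E)<\infty$ and the following properties. It contains every $\gamma$ with $\gamma F\cap F\ne\emptyset$. Whenever $\sum_{j=1}^r\gamma_jk_j=0$, with $1\leq r\le q$, $\gamma_j\in\Gamma$ and $k_j\in F\cap V$, there are $j\ne j'$ with $\gamma_j^{-1}\gamma_{j'}\in E$.
\end{lem}
\begin{proof}
The set $\{\gamma:\gamma F\cap F\neq\emptyset\}$ is symmetric, and its $\cG$-measure is at most $|F|^2G_*$. For the second property write $\gamma_j=h_j\zeta_j$, where $h_j\in\Gamma_0$ and $\zeta_j$ belongs to a fixed set of coset representatives. Let $i$ be the largest top index of the vectors $\zeta_jk_j$. By \eqref{eq:top},
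\[
\sum_j\chi_i(h_j)\lambda_i(\zeta_jk_j)=0 .
\]
Take a minimal vanishing subsum of the nonzero terms. It has at least two terms, say $j$ and $j'$. There are only finitely many possibilities for its coefficients. By Theorem \ref{thm:units}, $\chi_i(h_j^{-1}h_{j'})$ lies in a finite set depending only on $\Gamma$, $F$ and $q$. Since conjugation permutes the eigencharacters, $\gamma_j^{-1}\gamma_{j'}$ and its inverse lie in a fixed finite union of sets $\gamma\ker\chi$. These have finite $\cG$-measure by (b) and \eqref{eq:stop}.
\end{proof}

Let $N$ range over the powers of $2$, and set $I_N=\{0,\dots,N-1\}\times F$. For $\alpha=(n,k)\in I_N$ put $\xi_\alpha=P_nk$. A \emph{relation} of length $r$ is a tuple $(\alpha_1,\dots,\alpha_r)\in I_N^r$ with $\sum_j\xi_{\alpha_j}=0$. We call $(n,k)$ and $(n',k')$ \emph{close} if
\[
|n-n'|\le N^\ve\quad\text{or}\quad P_n^{-1}P_{n'}\in E .
\]
In particular, $\alpha$ and $\alpha'$ are close if $\xi_\alpha=\xi_{\alpha'}$.

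\begin{lem}\label{lem:close}
Almost surely, for all large $N$, every relation of length $1\le r\le q$ has close entries in two different positions.
\end{lem}
\begin{proof}
Write $\alpha_j=(n_j,k_j)$. If all $k_j$ lie in $V$, apply Lemma \ref{lem:E}. Otherwise fix a tuple with $n_1<\dots<n_r$ and all gaps larger than $N^\ve$. Let $i$ be the last index with $k_i\notin V$. If $i=1$ the sum is not in $V$, so it is not zero. If $i\ge2$, the tuple is a relation exactly when $P_{n_{i-1}}^{-1}P_{n_i}v=w$, where
\[
v=\sum_{j\ge i}P_{n_i}^{-1}P_{n_j}k_j\notin V,\qquad w=-\sum_{j<i}P_{n_{i-1}}^{-1}P_{n_j}k_j .
\]
The variables $v$, $w$ and $P_{n_{i-1}}^{-1}P_{n_i}$ depend on disjoint sets of the $g_n$. By Proposition \ref{prop:outside}(i), the probability of the relation is $O(N^{-D})$ for every $D$, uniformly in the tuple. There are $O(N^q)$ tuples, so the Borel--Cantelli lemma applies.
\end{proof}

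The close pairs which do not cancel are collected in the function
\[
Y_N=\sum_{\substack{\alpha,\alpha'\in I_N\text{ close}\\ \xi_\alpha+\xi_{\alpha'}\ne0}}e_{\xi_\alpha+\xi_{\alpha'}} .
\]

\begin{lem}\label{lem:cluster}
Almost surely $\|Y_N\|_{q/2}=o(N)$.
\end{lem}
\begin{proof}
Write $Y_N=Y_N'+Y_N''$, where $Y_N'$ contains the pairs with $|n-n'|\le N^\ve$. Let $\Phi_J=\#\{m>J:P_m\in E\}$. For $N^\ve\ge J$,
\[
\|Y_N''\|_\infty\le2|F|^2\sum_{n<N}\Phi_J\circ\tau^n .
\]
Since $\cG(E)<\infty$, we have $\bE\Phi_J\to0$ as $J\to\infty$. Birkhoff's theorem gives $\|Y_N''\|_\infty=o(N)$ almost surely.

The function $Y_N'$ is a sum of $O(N^\ve)$ terms of the form
\[
y=\sum_{n<N-m,\ v_n\ne0}e_{P_nv_n},\qquad v_n=k+P_n^{-1}P_{n+m}k',
\]
with $k,k'\in F$ and $0\le m\le N^\ve$. We have $\bE\|y\|_2^2=\sum_{n,n'}\bP(P_nv_n=P_{n'}v_{n'}\ne0)$. For $n'\ge n+m$, the equality reads
\[
(P_{n+m}^{-1}P_{n'})\,v_{n'}=P_{n+m}^{-1}P_nv_n .
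\]
The matrix in parentheses, the vector $v_{n'}$ and the right side are independent, and the law of $v_{n'}$ does not depend on $n'$. So the sum of these probabilities over $n'\ge n+m$ is at most $G_*$. Hence $\bE\|y\|_2^2\le2N(m+G_*)$ and $\bE\|Y_N'\|_2^2\le CN^{1+3\ve}$.

As $N$ is dyadic, Chebyshev's inequality and the Borel--Cantelli lemma give $\|Y_N'\|_2\le N^{\frac12+2\ve}$ for all large $N$, almost surely. Also $\|Y_N'\|_\infty\le CN^{1+\ve}$. Therefore
\[
\|Y_N'\|_{q/2}\le\|Y_N'\|_2^{4/q}\|Y_N'\|_\infty^{1-4/q}\le CN^{1-\frac2q+2\ve}=CN^{1-\frac1q}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:clt}
Every $f\in L^2_0$ of finite energy satisfies the quenched CLT with variance $\Sigma^2(f)$.
\end{prop}
\begin{proof}
First let $f$ be a trigonometric polynomial as above. Fix a typical $\omega$ and a large dyadic $N$. The function $M_N=\sum_{\alpha\in I_N}e_{\xi_\alpha}$ is real, and $\Leb(M_N^r)$ is the number of relations of length $r$. By Lemma \ref{lem:variance}, the number $\Leb(M_N^2)$ of cancelling pairs is $O(N)$. By Lemma \ref{lem:close} and H\"older's inequality,
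\begin{align*}
\|M_N\|_q^q&\le\binom q2\,\Leb\Bigl(\bigl[\Leb(M_N^2)+Y_N\bigr]M_N^{q-2}\Bigr)\\
&\le\binom q2\bigl[\Leb(M_N^2)+\|Y_N\|_{q/2}\bigr]\|M_N\|_q^{q-2}.
\end{align*}
With Lemma \ref{lem:cluster} this gives $\|M_N\|_q=O(\sqrt N)$.

Call a relation \emph{bad} if two of its positions carry close entries which do not cancel, and \emph{good} otherwise. For $3\le r\le q$, the number of bad relations of length $r$ is at most
\begin{equation}\label{eq:bad}
\binom r2\Leb(Y_NM_N^{r-2})\le\binom r2\|Y_N\|_{q/2}\|M_N\|_q^{r-2}=o(N^{r/2}).
\end{equation}
By Lemma \ref{lem:close}, a good relation contains a cancelling pair. Removing it leaves a good relation or the empty tuple. So $r$ is even, and the positions can be matched into cancelling pairs. This matching is unique. Otherwise two positions would carry the same frequency, and they would form a close pair which does not cancel.

Now let $N/2<N'\le N$ be any integer. Give a tuple the weight $\prod_j\hat f(k_j)$, and keep only the tuples with all $n_j<N'$. Then $\Leb((S_{N'}f)^r)$ is the total weight of the relations. For even $r$, the quantity $(r-1)!!\,\|S_{N'}f\|_2^r$ is their total weight when each is counted once for every matching into cancelling pairs. The good relations contribute equally to the two sums. By \eqref{eq:bad},
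\[
\Leb\bigl((S_{N'}f)^r\bigr)=o(N^{r/2})+\begin{cases}(r-1)!!\,\|S_{N'}f\|_2^r,&r\text{ even},\\0,&r\text{ odd}.\end{cases}
\]
Since $q$ is arbitrary, Lemma \ref{lem:variance} shows that almost surely all moments of $S_{N'}f/\sqrt{N'}$ converge to those of $\cN(0,\Sigma^2(f))$. This proves the claim for trigonometric polynomials.

For general $f$, let $f_R$ be its Fourier sum over $B_R$, with $R$ an integer. By Lemma \ref{lem:variance}, almost surely for all $R$,
\[
\lim_{N\to\infty}N^{-1}\|S_Nf-S_Nf_R\|_2^2\le2\cE(f-f_R),
\]
where $N$ now runs over all integers. By dominated convergence, $\cE(f-f_R)\to0$ and $\Sigma^2(f_R)\to\Sigma^2(f)$ as $R\to\infty$. So the CLT passes from the $f_R$ to $f$.
\end{proof}

\section{Failure of the CLT}\label{sec:failure}

We no longer assume (a). All the negative results come from one lemma.

\begin{lem}\label{lem:failure}
Let $\chi$ be an eigencharacter, $0\ne k\in V(\chi)\cap\bZ^d$ and $O=\Gamma k\cup(-\Gamma k)$. Let $f\in L^2_0$ have infinite energy and nonnegative Fourier coefficients supported in $O$. Then, for almost all $\omega$, no subsequence of $N^{-\frac12}S_Nf$ is tight.
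\end{lem}
\begin{proof}
We claim that $\|\vf\|_4\le C\|\vf\|_2$ for all $\vf$ with spectrum in $O$. The set $O$ is a finite union of orbits $\Gamma_0w$, each contained in some $V(\chi')$. It suffices to treat one of them, and to take for $\vf$ a trigonometric polynomial.

Let $i$ be the top index of $w$. Then $\chi_i$ is a Galois conjugate of $\chi'$, so its kernel fixes $w$. By \eqref{eq:top}, the additive map $\lambda_i/\lambda_i(w)$ identifies $\Gamma_0w$ with $\Xi=\chi_i(\Gamma_0)$. Let $c$ be $|\hat\vf|$, viewed as a function on $\Xi$. Then
\[
\|\vf\|_4^4\le\sum_{x_1+x_2=x_3+x_4}c(x_1)c(x_2)c(x_3)c(x_4).
\]
The solutions with a vanishing proper subsum split into two cancelling pairs, and they contribute at most $3\|c\|_2^4$. By Theorem \ref{thm:units}, the others lie in finitely many families $\{(x,t_2x,t_3x,t_4x):x\in\Xi\}$. Each family contributes at most $\|c\|_4^4\le\|c\|_2^4$. This proves the claim.

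The spectrum of $S_Nf$ lies in $O$. By the Paley--Zygmund inequality,
\[
\Leb\bigl(|S_Nf|\ge\tfrac12\|S_Nf\|_2\bigr)\ge\kappa .
\]
By Lemma \ref{lem:variance}, $N^{-\frac12}\|S_Nf\|_2\to\infty$ almost surely, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (a) and (b) are equivalent by Proposition \ref{prop:green}. Under (a), Proposition \ref{prop:clt} and Lemmas \ref{lem:energy} and \ref{lem:coboundary} give (d) and all the further assertions. Clearly (d) implies (c).

If (b) fails for $\chi$, take $0\ne k\in V(\chi)\cap\bZ^d$. Then $G(k,k)\ge\cG(\ker\chi)=\infty$, and Lemma \ref{lem:failure} applies to $f=\cos2\pi\langle k,\cdot\rangle$. In particular, (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) If there is no eigencharacter, then $V=0$. By Proposition \ref{prop:outside}(iii), every $f\in L^2_0$ has finite energy, and Theorem \ref{thm:main} applies.

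Otherwise, take $O$ as in Lemma \ref{lem:failure}. On it $\Gamma$ acts through a virtually abelian group, which is amenable. So there is a sequence of finite sets $F\subset O$ along which $|\gamma F\cap F|/|F|\to1$ for each $\gamma$. Along this sequence $\langle Q^n1_F,1_F\rangle/|F|\to1$ for each $n$. We can therefore choose $F_j\subset O$ with $\langle G1_{F_j},1_{F_j}\rangle\ge8^j|F_j|$. The function
\[
f=\sum_{j\ge1}2^{-j}|F_j|^{-\frac12}\sum_{w\in F_j}\cos2\pi\langle w,\cdot\rangle
\]
belongs to $L^2_0$, and $\cE(f)\ge2^{j-2}$ for every $j$. By Lemma \ref{lem:failure} it does not satisfy the quenched CLT.

(ii) Identify $\bZ^3$ with the ring of integers of a totally real cubic field. Let $\eta_1,\eta_2$ be multiplicatively independent units, and write $\eta^x=\eta_1^{x_1}\eta_2^{x_2}$ for $x\in\bZ^2$. Let $g_1$ be multiplication by $\eta^x$, where $x\ne0$ has law
\[
\nu(x)=\text{const}\cdot|x|^{-4}\bigl(\log\log(|x|+3)\bigr)^2 .
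\]
The group $\Gamma\cong\bZ^2$ acts freely on the nonzero vectors. The eigencharacters are the three embeddings of the field, so $V(\chi)=\bQ^3$.

The characteristic function $\hat\nu$ is real and equals $1$ only at $0$. Put $L=1/|\vartheta|$ and split the sum defining $1-\hat\nu(\vartheta)$ at $|x|=L$. This gives
\[
1-\hat\nu(\vartheta)\asymp|\vartheta|^2\log L\,(\log\log L)^2\qquad(\vartheta\to0).
\]
So $(1-\hat\nu)^{-1}$ is integrable on the two-dimensional torus, and the dual walk is transient.

Define
\[
c(x)=\sum_{j\ge1}\frac{4^{-j}}j\bigl(1-2^{-j}|x_1|\bigr)_+\bigl(1-2^{-j}|x_2|\bigr)_+,\qquad f=\sum_{x\in\bZ^2}c(x)\cos2\pi\langle\eta^xk,\cdot\rangle,
\]
for some fixed $k\ne0$. For $|x|\ge2$ we have $c(x)\le C|x|^{-2}/\log|x|$ and $\log|\eta^xk|\le C|x|$. Hence $f\in\cH_2$.

The Fourier transform of the $j$th term of $c$ is $1/j$ times a product of two Fej\'er kernels, normalized to equal $1$ at $0$. It is nonnegative, and at least $1/(2j)$ for $|\vartheta|\le\kappa2^{-j}$. Thus $\hat c(\vartheta)\ge\kappa\log\log L$ near $0$. By Plancherel's theorem, Abel summation and Fatou's lemma,
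\[
\cE(f)\ge\kappa\int\frac{\hat c(\vartheta)^2}{1-\hat\nu(\vartheta)}\,d\vartheta\ge\kappa\int_{|\vartheta|\le\kappa}\frac{d\vartheta}{|\vartheta|^2\log(1/|\vartheta|)}=\infty .
\]
By Lemma \ref{lem:failure}, $f$ does not satisfy the quenched CLT.
\end{proof}

\end{document}
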